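\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\svec}{\boldsymbol{s}}
\newcommand{\tvec}{\boldsymbol{t}}
\newcommand{\thetavec}{\boldsymbol{\theta}}
\newcommand{\phivec}{\boldsymbol{\phi}}
\newcommand{\phihat}{\hat{\boldsymbol{\phi}}}
\newcommand{\abar}{\bar\alpha}
\newcommand{\bbar}{\bar\beta}
\newcommand{\OO}{\widetilde{O}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Prob}{Prob}

\title{A short enumeration of dense bipartite graphs\\
with specified degrees and forbidden edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a sparse bipartite graph. Greenhill and McKay found the
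asymptotic number of dense bipartite graphs that have given, nearly
semiregular, degrees and share no edge with~$H$. We give a short
self-contained proof of their theorem, with its original hypotheses and
error term. The Cauchy integrand is written exactly as a product of one
binomial weight for each vertex and one factor $1+\alpha_j\beta_k$ for
each permitted edge. The formula is then obtained by applying a single
one-dimensional estimate, first to the rows and then to the columns.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $H$ be a bipartite graph with parts $\{u_1,\ldots,u_m\}$ and
$\{v_1,\ldots,v_n\}$, and take positive integer vectors
$\svec=(s_1,\ldots,s_m)$ and $\tvec=(t_1,\ldots,t_n)$ of equal sum.
We write $\B(\svec,\tvec,H)$ for the set of simple bipartite graphs on
these parts which use no edge of $H$ and have degrees $\svec$ on the
first part and $\tvec$ on the second. In matrix language, these are the
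0-1 matrices with row sums~$\svec$, column sums~$\tvec$, and zeros in
the positions marked by~$H$.

Greenhill and McKay~\cite[Theorem~2.1]{GM} estimated
$\abs{\B(\svec,\tvec,H)}$ for large and nearly semiregular degrees and
sparse~$H$. Their results on subgraph probabilities, digraphs and
permanents are all derived from that estimate. The purpose of this paper
is to prove it, at full strength, by a much shorter argument.

\medskip

We first recall what is known. Sparse degrees were treated by
Bender~\cite{Bender} and McKay~\cite{Silver}, among others, and recently
by Greenhill, Hasheminezhad, Iliffe and McKay~\cite{GHIM}. Liebenau and
Wormald~\cite{LW} reached intermediate densities by degree switchings
and a contraction mapping, for $H$ empty or a perfect matching.

The dense case has been studied by the integration method of
McKay~\cite{RT} and McKay and Wormald~\cite{MW}. For empty $H$ it was
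applied by Canfield and McKay~\cite{CM} and by Canfield, Greenhill and
McKay~\cite{CGM}. The proof in~\cite{GM} builds on~\cite{CGM}. It solves
the saddle-point equations to high order, diagonalizes a quadratic form
by three changes of variables, and then calls on a multidimensional
integral calculation from~\cite{CGM}. Later, Barvinok and
Hartigan~\cite{BH} allowed much more irregular degrees, and Isaev and
McKay~\cite{IM} developed a general theory of such integrals using
complex martingales. The enumerations in~\cite{BH,IM} need the density
to be bounded away from 0 and~1. They are also stated in terms of the
saddle point, which must still be located if an explicit formula is
wanted. The cumulant method of Isaev and McKay~\cite{IMcum} needs only
an approximate saddle point, but their theorem concerns host graphs that
are far from bipartite.

Our proof also starts from Cauchy's integral, but it involves no
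saddle-point equations, no diagonalization and no multidimensional
integration theorem. The binomial coefficients of the rows and columns
appear exactly, and the correction factor comes from the first two
moments of a one-dimensional weight. Beyond calculus, we use only
Stirling's formula and Hoeffding's inequality.

Several ingredients are borrowed. Splitting the integral into a main
region and a remainder, and treating the two sides in turn, are as
in~\cite{CM,CGM,GM}. The fractional linear substitution~\eqref{zdef} is,
up to normalization, the one used in~\cite{CGM,GM} for the radii of the
contours; we apply it to the complex variables themselves. As
in~\cite{IMcum}, our contours need not pass through the saddle point.
The way we remove a rotational symmetry in Subsection~\ref{s:columns} is
an elementary case of the device of Faddeev and Popov~\cite{FP}.

\medskip

Section~\ref{s:result} states the theorem and Section~\ref{s:proof}
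proves it.

All asymptotics are for $m,n\to\infty$, and inequalities are claimed
only for large~$n$. As in~\cite{GM}, $\OO(f)$ means $O(fn^{c\eps})$ for
some absolute constant~$c$. Error terms are uniform over the indices
$j,k$ and over the stated ranges of the variables.

\section{The enumeration formula}\label{s:result}

Let $s$ and $t$ be the averages of the entries of $\svec$ and $\tvec$,
and put
\[
  \lambda=s/n=t/m,\qquad A=\tfrac12\lambda(1-\lambda).
\]
Let $H$ have $X$ edges, and let $x_j$ and $y_k$ be the degrees of $u_j$
and $v_k$ in~$H$. We write $jk\in H$ when $u_jv_k$ is an edge of $H$,
and $jk\notin H$ for the other pairs with $1\le j\le m$ and
$1\le k\le n$. Put
\begin{gather*}
  \delta_j=s_j-s+\lambda x_j,\qquad \eta_k=t_k-t+\lambda y_k,\\
  R=\sum_{j=1}^m(s_j-s)^2,\qquad C=\sum_{k=1}^n(t_k-t)^2,\qquad
  Y=\sum_{jk\in H}\delta_j\eta_k,\\
  E=-\frac12\Bigl(1-\frac{R}{2Amn}\Bigr)\Bigl(1-\frac{C}{2Amn}\Bigr)
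     -\frac{Y}{2Amn}.
\end{gather*}

\begin{thm}[Greenhill and McKay~\cite{GM}]\label{main}
Fix $a,b>0$ with $a+b<\frac12$, and let $\eps>0$ be a sufficiently small
constant. Let $m,n\to\infty$ in such a way that $m=o(n^{1+\eps})$,
$n=o(m^{1+\eps})$ and
\begin{equation}\label{density}
  \frac{(1-2\lambda)^2}{8A}\Bigl(1+\frac{5m}{6n}+\frac{5n}{6m}\Bigr)
  \le a\log n .
\end{equation}
If $X=O(n^{1+2\eps})$, and each of $s_j-s$, $t_k-t$, $x_j$, $y_k$ is
$O(n^{1/2+\eps})$ uniformly in $j$ and~$k$, then
\[
 \abs{\B(\svec,\tvec,H)}
 =\binom{mn-X}{\lambda mn}^{\!-1}
  \prod_{j=1}^m\binom{n-x_j}{s_j}\prod_{k=1}^n\binom{m-y_k}{t_k}
  \exp\bigl(E+O(n^{-b})\bigr).
\]
\end{thm}

Our proof uses~\eqref{density} only through its two consequences
\begin{equation}\label{used}
  A^{-1}=O(\log n),\qquad
  \frac{5(1-2\lambda)^2n}{48Am}\le a\log n,
\end{equation}
the first of which holds because $(1-2\lambda)^2=1-8A$. The theorem is
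therefore also true with the slightly weaker condition~\eqref{used} in
place of~\eqref{density}.

\section{Proof of Theorem~\ref{main}}\label{s:proof}

\noindent\textit{Outline of the proof.}
In Subsection~\ref{s:factor} we remove the binomial coefficients,
leaving the integral of a function $F$ over a torus.
Subsection~\ref{s:one} gives the one-dimensional estimate. Inside a
small region $\R$, we apply that estimate to each row variable in
Subsection~\ref{s:rows}. The result is a product over the columns, apart
from one factor. In Subsection~\ref{s:columns} we cancel that factor
using the rotational symmetry of~$F$, and apply the same estimate to
each column variable. Subsection~\ref{s:rest} shows that the complement
of $\R$ can be ignored.

\medskip

We have $n^{1-\eps}\le m\le n^{1+\eps}$. By this and~\eqref{used}, all
fixed powers of $m/n$ and of $A$ are $\OO(1)$. Let $N=\lambda mn$,
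$M=mn-X$, $n_j=n-x_j$ and $m_k=m-y_k$. The densities of the whole
matrix, of row~$j$ and of column~$k$, measured on the permitted
positions, are
\[
  p=N/M,\qquad p_j=s_j/n_j,\qquad p'_k=t_k/m_k .
\]
Put $q=1-p$, $q_j=1-p_j$, $q'_k=1-p'_k$ and $\sigma=\sqrt{pq}$, and
define
\[
  \abar_j=\frac{p_j-p}{\sigma},\qquad \bbar_k=\frac{p'_k-p}{\sigma},\qquad
  U=\sum_j\abar_j^2-\frac mn,\qquad V=\sum_k\bbar_k^2-\frac nm .
\]
We have $p=\lambda+\OO(n^{-1})$, $p_j=\lambda+\delta_j/n_j$ and
$p'_k=\lambda+\eta_k/m_k$. Hence $\sigma^2=2A+\OO(n^{-1})$, both $p_j-p$
and $p'_k-p$ are $O(n^{-1/2+2\eps})$, and
\begin{equation}\label{abar}
  \abar_j=\frac{\delta_j}{\sigma n}+\OO(n^{-1})=\OO(n^{-1/2}),\qquad
  \bbar_k=\frac{\eta_k}{\sigma m}+\OO(n^{-1})=\OO(n^{-1/2}).
\end{equation}
The choice of $p$ makes $\sum_jn_j\abar_j=0$, that is,
$n\sum_j\abar_j=\sum_jx_j\abar_j$. Since $X=\OO(n)$, this and its
analogue for columns give
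\begin{equation}\label{sums}
  \sum_j\abar_j=\OO(n^{-1/2}),\qquad \sum_k\bbar_k=\OO(n^{-1/2}).
\end{equation}
Also $\sum_j\delta_j^2=R+\OO(n^{3/2})$ and
$\sum_k\eta_k^2=C+\OO(n^{3/2})$. So, by~\eqref{abar}, the quantities
$U$, $V$ and $\sum_{jk\in H}\abar_j\bbar_k$ are within $\OO(n^{-1/2})$ of
\[
  -\frac mn\Bigl(1-\frac{R}{2Amn}\Bigr),\qquad
  -\frac nm\Bigl(1-\frac{C}{2Amn}\Bigr)\qquad\text{and}\qquad
  \frac{Y}{2Amn},
\]
respectively. All three are $\OO(1)$, and therefore
\begin{equation}\label{Eform}
  E=-\tfrac12UV-\sum_{jk\in H}\abar_j\bbar_k+\OO(n^{-1/2})=\OO(1).
\end{equation}

\subsection{Factorizing the integrand}\label{s:factor}

To row $j$ we attach the weight
\[
  f_j(\theta)=c_j^{-1}(q_j+p_je^{i\theta})^{n_j}e^{-is_j\theta},
  \qquad\text{where}\quad
  c_j=2\pi\binom{n_j}{s_j}p_j^{s_j}q_j^{n_j-s_j},
\]
and the functions
\begin{equation}\label{zdef}
  z_j(\theta)=\frac{p_je^{i\theta}}{q_j+p_je^{i\theta}},\qquad
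  \alpha_j(\theta)=\frac{z_j(\theta)-p}{\sigma}.
\end{equation}
For column $k$, define $g_k$, $c'_k$, $z'_k$ and $\beta_k$ in the same
way from $m_k$, $t_k$, $p'_k$ and~$q'_k$. (A prime never denotes a
derivative.) Note that $\alpha_j(0)=\abar_j$ and $\beta_k(0)=\bbar_k$.
On the torus $\T=(\mathbb{R}/2\pi\mathbb{Z})^{m+n}$, let
\begin{equation}\label{Fdef}
  F(\thetavec,\phivec)=\prod_{j=1}^m f_j(\theta_j)\prod_{k=1}^n g_k(\phi_k)
    \prod_{jk\notin H}\bigl(1+\alpha_j(\theta_j)\beta_k(\phi_k)\bigr).
\end{equation}
Any poles of $\alpha_j$ or $\beta_k$ cancel in this product, as
\eqref{Fpoly} below shows.

\begin{lemma}\label{exact}
We have
\[
  \abs{\B(\svec,\tvec,H)}=p^Nq^{M-N}
   \prod_{j=1}^m\binom{n_j}{s_j}\prod_{k=1}^n\binom{m_k}{t_k}\int_\T F .
\]
\end{lemma}

\begin{proof}
The identity
\[
  1+\frac{(z-p)(z'-p)}{pq}=\frac{(1-z)(1-z')}{q}+\frac{zz'}{p},
\]
applied to $z=z_j(\theta_j)$ and $z'=z'_k(\phi_k)$, says that
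\begin{equation}\label{edge}
  (q_j+p_je^{i\theta_j})(q'_k+p'_ke^{i\phi_k})(1+\alpha_j\beta_k)
  =\frac{q_jq'_k}{q}+\frac{p_jp'_k}{p}\,e^{i(\theta_j+\phi_k)} .
\end{equation}
Row $j$ has $n_j$ permitted positions and column $k$ has $m_k$, so
\begin{equation}\label{Fpoly}
  F=\prod_j\frac{e^{-is_j\theta_j}}{c_j}\prod_k\frac{e^{-it_k\phi_k}}{c'_k}
   \prod_{jk\notin H}\Bigl(\frac{q_jq'_k}{q}
       +\frac{p_jp'_k}{p}\,e^{i(\theta_j+\phi_k)}\Bigr).
\end{equation}
Expanding the last product gives one term for each bipartite graph that
avoids~$H$. The term has integral zero unless the graph has degrees
$\svec,\tvec$. In that case its integral is
\[
  p^{-N}q^{-(M-N)}\prod_j\frac{2\pi p_j^{s_j}q_j^{n_j-s_j}}{c_j}
  \prod_k\frac{2\pi (p'_k)^{t_k}(q'_k)^{m_k-t_k}}{c'_k},
\]
and the lemma follows from the definitions of $c_j$ and $c'_k$.
\end{proof}

By Stirling's formula,
$\binom MNp^Nq^{M-N}=(2\pi\sigma^2mn)^{-1/2}(1+\OO(n^{-1}))$. Moreover
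$\OO(n^{a-1/2})=O(n^{-b})$ when $\eps$ is small. Theorem~\ref{main} is
thus reduced to the estimate
\begin{equation}\label{goal}
  \int_\T F=\sqrt{2\pi\sigma^2mn}\;e^{E}\bigl(1+\OO(n^{a-1/2})\bigr).
\end{equation}

A \emph{rotation} adds a constant to every $\phi_k$ and subtracts the
same constant from every~$\theta_j$. By~\eqref{Fpoly}, $F$ is invariant
under rotations.

\subsection{Integrating over one variable}\label{s:one}

Let $K\ge2$ be an absolute constant, to be chosen in
Subsection~\ref{s:rest}, and put
\[
  \omega=n^{K\eps},\qquad \rho=\omega n^{-1/2},\qquad \tau=\omega^3/n .
\]
We take $\eps$ small enough that $\tau\le\rho/2$. Note that
$e^{-\omega}$ is smaller than every fixed power of~$n$. From here to the
end of Subsection~\ref{s:columns}, the constant $c$ in the $\OO$
notation may depend on~$K$. Everything in the present subsection has an
analogue for columns, with the same proof.

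For $0\le r\le1$ we have
$\abs{1-r+re^{i\theta}}^2=1-2r(1-r)(1-\cos\theta)$, so
\begin{equation}\label{modulus}
  \abs{1-r+re^{i\theta}}\le\exp\bigl(-r(1-r)(1-\cos\theta)\bigr).
\end{equation}
Stirling's formula gives $c_j=\sqrt{2\pi/(n_jp_jq_j)}\,(1+\OO(n^{-1}))$;
in particular $c_j^{-1}\le n$. If $\mu\sim\sigma^2n$, then
\begin{equation}\label{laplace}
\begin{split}
  c_j^{-1}\int_{-\pi}^{\pi}e^{-\mu(1-\cos\theta)}\,d\theta
    &=\sqrt{n_jp_jq_j/\mu}\;\bigl(1+\OO(n^{-1})\bigr),\\
  c_j^{-1}\int_{\rho/2\le\abs\theta\le\pi}e^{-\mu(1-\cos\theta)}\,d\theta
    &=O(e^{-\omega}).
\end{split}
\end{equation}
Indeed, the first integral is $\sqrt{2\pi/\mu}\,(1+O(1/\mu))$ by
Laplace's method. For the second, use $1-\cos\theta\ge\theta^2/5$ and
$\sigma^2\min\{m,n\}\rho^2\ge\sigma^2n^{\eps}\omega$, noting that
$\sigma^2n^\eps\to\infty$.

For $\abs\theta\le2\rho$ we have $z_j=p+O(\rho)$. Since
$dz_j/d\theta=iz_j(1-z_j)$, it follows that
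\begin{equation}\label{local}
  \frac{d\alpha_j}{d\theta}=i\sigma+O(\rho/\sigma),\qquad
  \alpha_j=\abar_j+i\sigma\theta+O(\rho^2/\sigma)=\OO(n^{-1/2}).
\end{equation}

\begin{lemma}\label{one}
Let $J$ be an interval with
$[-\rho/2,\rho/2]\subseteq J\subseteq[-2\rho,2\rho]$. Let $\xi,\zeta$ be
complex numbers of size $\OO(1)$, and let $\gamma(\theta)=\OO(n^{-3/2})$
be continuous on~$J$. Then
\[
  \int_J f_j\exp\bigl(\xi\alpha_j-\tfrac12\zeta\alpha_j^2+\gamma\bigr)\,d\theta
  =\exp\Bigl(\xi\abar_j-\frac{\xi^2}{2n}
     -\frac\zeta2\Bigl(\abar_j^2-\frac1n\Bigr)+\OO(n^{-3/2})\Bigr).
\]
The same holds with $g_k,\beta_k,\bbar_k,m$ in place of
$f_j,\alpha_j,\abar_j,n$.
\end{lemma}

\begin{proof}
For $\ell=0,1,2$, the binomial theorem gives
$\int_{-\pi}^\pi f_jz_j^\ell\,d\theta
=\binom{n_j-\ell}{s_j-\ell}\big/\binom{n_j}{s_j}$.
These three values are $1$, $p_j$ and $p_j^2-p_jq_j/(n_j-1)$.
By~\eqref{modulus},
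\[
  \abs{f_jz_j^\ell}\le c_j^{-1}\exp\bigl(-(n_j-2)p_jq_j(1-\cos\theta)\bigr).
\]
So~\eqref{laplace} shows that $\int_J\abs{f_j}=O(1)$, and that
restricting the three integrals to $J$ changes them by $O(e^{-\omega})$.
Consequently $\int_Jf_j$, $\int_Jf_j\alpha_j$ and $\int_Jf_j\alpha_j^2$
are within $\OO(n^{-3/2})$ of $1$, $\abar_j$ and $\abar_j^2-1/n$,
respectively.

By~\eqref{local}, the exponential in the integrand is
$1+\xi\alpha_j+\frac12(\xi^2-\zeta)\alpha_j^2+\OO(n^{-3/2})$. The
integral therefore equals
\[
  1+\xi\abar_j+\tfrac12(\xi^2-\zeta)(\abar_j^2-1/n)+\OO(n^{-3/2}),
\]
and we finish by taking the logarithm.
\end{proof}

\subsection{Integrating out the rows}\label{s:rows}

For $\phivec\in\mathbb{R}^n$, write $\psi=n^{-1}\sum_k\phi_k$ and
$\hat\phi_k=\phi_k-\psi$. Let $\R$ be the set of
$(\thetavec,\phivec)\in\mathbb{R}^{m+n}$ such that
\[
  -\pi<\psi\le\pi,\qquad
  \abs{\theta_j+\psi}\le\rho\quad(1\le j\le m),\qquad
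  \abs{\hat\phi_k}\le\rho\quad(1\le k\le n).
\]
The residue modulo $2\pi$ of a point of $\R$ determines the small
differences $\phi_k-\phi_\ell$, hence $\phihat$, then $\psi$, and
then~$\thetavec$. So we may regard $\R$ as a subset of $\T$, and as such
it is invariant under rotations. Define
\[
  \Phi(\phivec)=\int_{[-\rho-\psi,\,\rho-\psi]^m}F(\thetavec,\phivec)\,d\thetavec .
\]
Rotation invariance gives $\Phi(\phivec)=\Phi(\phihat)$. Scale Lebesgue
measure on the hyperplane $\sum_k\hat\phi_k=0$ so that
$d\phivec=d\phihat\,d\psi$. Then
\begin{equation}\label{tube}
  \int_\R F=2\pi\int_{\max_k\abs{\hat\phi_k}\le\rho}\Phi(\phihat)\,d\phihat .
\end{equation}

We will evaluate $\Phi$ on the set
\[
  \Sl=\bigl\{\phivec : \abs\psi\le\tau,\ \max\nolimits_k\abs{\hat\phi_k}\le\rho\bigr\}
  \subseteq[-2\rho,2\rho]^n .
\]
Put $\kappa_k=\sum_{j:\,jk\in H}\abar_j$, so that
$\kappa_k=\OO(y_kn^{-1/2})=\OO(1)$, and define
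\[
  B_1=\sum_k\beta_k(\phi_k),\qquad B_2=\sum_k\beta_k(\phi_k)^2,\qquad
  h_k=g_k\exp\bigl(-\kappa_k\beta_k-\tfrac12U\beta_k^2\bigr).
\]
By~\eqref{sums} and~\eqref{local}, on $\Sl$ we have $B_2=\OO(1)$ and
\begin{equation}\label{B1}
  B_1=i\sigma n\psi+O(\omega^2/\sigma)=\OO(1),\qquad
  \frac{\partial B_1}{\partial\psi}=i\sigma n\bigl(1+\OO(n^{-1/2})\bigr),
\end{equation}
where the derivative is taken with $\phihat$ fixed.

\begin{lemma}\label{rows}
For $\phivec\in\Sl$,
\[
  \Phi(\phivec)=\exp\Bigl(-\frac{m}{2n}B_1^2+\OO(n^{-1/2})\Bigr)
     \prod_{k=1}^n h_k(\phi_k).
\]
\end{lemma}

\begin{proof}
With $\phivec$ fixed, \eqref{Fdef} is a product of functions of the
separate variables~$\theta_j$. Let
$D_j=\sum_{k:\,jk\in H}\beta_k=\OO(x_jn^{-1/2})$, so that $D_j=\OO(1)$
and $\sum_j\abs{D_j}=\OO(n^{1/2})$. For $\abs{\theta_j}\le2\rho$ we have
$\alpha_j\beta_k=\OO(n^{-1})$, and so
\[
  \prod_{k:\,jk\notin H}(1+\alpha_j\beta_k)
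  =\exp\bigl((B_1-D_j)\alpha_j-\tfrac12B_2\alpha_j^2+\OO(n^{-3/2})\bigr).
\]
Here the error term covers $x_j$ quadratic terms of size $\OO(n^{-2})$
and at most $n$ remainders of size $\OO(n^{-3})$. Apply Lemma~\ref{one}
to each row, with $J=[-\rho-\psi,\rho-\psi]$, $\xi=B_1-D_j$ and
$\zeta=B_2$. This gives
\[
  \Phi(\phivec)=\exp\Bigl(\sum_j(B_1-D_j)\abar_j-\frac1{2n}\sum_j(B_1-D_j)^2
     -\tfrac12UB_2+\OO(n^{-1/2})\Bigr)\prod_kg_k(\phi_k).
\]
The first sum is $-\sum_k\kappa_k\beta_k+\OO(n^{-1/2})$ by~\eqref{sums},
and the second is $mB_1^2+\OO(n^{1/2})$.
\end{proof}

\subsection{Integrating out the columns}\label{s:columns}

The only factor in Lemma~\ref{rows} that couples the columns, apart from
the error term, is $\exp(-mB_1^2/2n)$. Since $\Phi$ does not depend
on~$\psi$, we may average it over $\psi$ with any weight we like, and we
choose a weight that cancels this factor.

\begin{lemma}\label{gauge}
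We have
\[
  \int_\R F=\sqrt{2\pi\sigma^2mn}\int_{\Sl}
    \bigl(1+\OO(n^{-1/2})\bigr)\prod_{k=1}^nh_k(\phi_k)\,d\phivec .
\]
\end{lemma}

\begin{proof}
Fix $\phihat$ with $\max_k\abs{\hat\phi_k}\le\rho$. As $\psi$ runs from
$-\tau$ to $\tau$, the point $B_1$ traces a path whose ends, by~\eqref{B1},
are $-i\sigma\omega^3(1+o(1))$ and $i\sigma\omega^3(1+o(1))$. Extend both
ends radially to infinity. By Cauchy's theorem, the integral of
$e^{mz^2/2n}$ along the extended path equals its integral along the
imaginary axis, which is $i\sqrt{2\pi n/m}$. On the two added rays we
have $\abs{e^{mz^2/2n}}\le e^{-m\abs z^2/4n}$ and
$m\abs z^2/4n\ge\omega$, so they contribute $O(\sqrt{n/m}\,e^{-\omega})$.
Thus
\[
  \int_{-\tau}^{\tau}e^{mB_1^2/2n}\,\frac{\partial B_1}{\partial\psi}\,d\psi
  =i\sqrt{2\pi n/m}\,\bigl(1+O(e^{-\omega})\bigr).
\]
Multiply this by $\Phi(\phihat)$, which equals $\Phi(\phivec)$ for
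every~$\psi$, and use Lemma~\ref{rows} and~\eqref{B1} under the integral
sign. We obtain
\[
  \Phi(\phihat)=\frac{\sigma n}{\sqrt{2\pi n/m}}\int_{-\tau}^{\tau}
    \bigl(1+\OO(n^{-1/2})\bigr)\prod_kh_k(\hat\phi_k+\psi)\,d\psi .
\]
Now substitute into~\eqref{tube}.
\end{proof}

The functions $h_k$ are complex, so before moving the error term outside
the integral we must bound the amount of cancellation. This is where the
constant $a$ enters. We also need Hoeffding's inequality~\cite{Hoeffding}:
if $Z_1,\ldots,Z_n$ are independent with mean zero and $\abs{Z_k}\le L$,
then $\Prob(\abs{\sum_kZ_k}\ge r)\le2\exp(-r^2/(2nL^2))$ for $r\ge0$.

\begin{lemma}\label{inside}
We have
$\displaystyle\int_\R F=\sqrt{2\pi\sigma^2mn}\;e^E\bigl(1+\OO(n^{a-1/2})\bigr)$.
\end{lemma}

\begin{proof}
Let $I_k$ and $I_k^*$ be the integrals of $h_k$ and $\abs{h_k}$ over
$[-2\rho,2\rho]$. Since $h_k(-\phi)=\overline{h_k(\phi)}$, the number
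$I_k$ is real and the function $\abs{h_k}$ is even. By Lemma~\ref{one},
\[
  I_k=\exp\Bigl(-\kappa_k\bbar_k-\frac{\kappa_k^2}{2m}
     -\frac U2\Bigl(\bbar_k^2-\frac1m\Bigr)+\OO(n^{-3/2})\Bigr)
   =1+\OO(n^{-1/2}).
\]
As $\sum_k\kappa_k^2=\OO(n^{1/2})$, comparison with~\eqref{Eform} shows
that
\begin{equation}\label{prodI}
  \prod_kI_k=\exp\bigl(E+\OO(n^{-1/2})\bigr).
\end{equation}

Choose the $\phi_k$ independently from $[-2\rho,2\rho]$ with densities
$\abs{h_k}/I_k^*$. If $\phivec\notin\Sl$, then either some
$\abs{\phi_k}$ exceeds $\rho/2$, or $\abs{\sum_k\phi_k}>\omega^3$. The
first event has probability $O(ne^{-\omega})$ by~\eqref{modulus}
and~\eqref{laplace}, because $\abs{h_k}/I_k^*=O(\abs{g_k})$. The second
has probability at most $2e^{-\omega^4/8}$ by Hoeffding's inequality.
Hence the integral over $\Sl$ in Lemma~\ref{gauge} equals
\begin{equation}\label{split}
  \prod_kI_k+\OO(n^{-1/2})\prod_kI_k^* .
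\end{equation}

It remains to compare $I_k^*$ with $I_k$. For $\abs\phi\le2\rho$,
Taylor's theorem gives
\[
  c'_k\,g_k(\phi)=\exp\bigl(-\tfrac12m_kp'_kq'_k\phi^2
     -\tfrac i6m_kp'_kq'_k(1-2p'_k)\phi^3+\OO(n^{-1})\bigr),
\]
while $h_k/g_k=\exp\bigl(\OO((1+y_k)/n)\bigr)$. Therefore $\abs{h_k}$ is
$1+\OO(n^{-1/2})$ times the normal density with mean 0 and variance
$1/(\sigma^2m)$, and
\[
  \arg h_k=-\tfrac16\sigma^2m(1-2p)\phi^3+\OO\bigl((1+y_k)/n\bigr),
\]
where both terms are $\OO(n^{-1/2})$. That normal distribution has sixth
moment $15/(\sigma^2m)^3$. Using $1-\cos x\le x^2/2$, we find that
\[
  I_k^*-I_k\le\frac12\int_{-2\rho}^{2\rho}\abs{h_k}\,(\arg h_k)^2\,d\phi
  \le\frac{5(1-2p)^2}{24\sigma^2m}+\OO\bigl((1+y_k)n^{-3/2}\bigr).
\]
Since $I_k=1+\OO(n^{-1/2})$ and $\sum_k(1+y_k)=\OO(n)$, it follows
from~\eqref{used} that
\[
  \prod_k\frac{I_k^*}{I_k}
  \le\exp\Bigl(\frac{5(1-2\lambda)^2n}{48Am}+\OO(n^{-1/2})\Bigr)=O(n^a).
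\]
Together with~\eqref{prodI} and~\eqref{split}, this proves the lemma.
\end{proof}

\subsection{Discarding the rest of the torus}\label{s:rest}

\begin{lemma}\label{outside}
If the absolute constant $K$ is large enough, then
$\int_{\T\setminus\R}\abs F=O(n^{-1})\,e^E$.
\end{lemma}

\begin{proof}
None of the $\OO$ terms in this proof depends on~$K$. Let
$\Gamma=\prod_jc_j^{-1}\prod_k(c'_k)^{-1}\le n^{m+n}$, put
$w_j=p_jq_j/\sigma$ and $w'_k=p'_kq'_k/\sigma$, and define
\[
  Q=\sum_{jk\notin H}w_jw'_k\bigl(1-\cos(\theta_j+\phi_k)\bigr).
\]
By~\eqref{edge} at $\theta_j=\phi_k=0$, the factor indexed by $jk$
in~\eqref{Fpoly} has the form
$(1+\abar_j\bbar_k)(1-r+re^{i(\theta_j+\phi_k)})$, where $0<r<1$ and
\[
  r(1-r)=\frac{w_jw'_k}{(1+\abar_j\bbar_k)^2}
   =w_jw'_k\bigl(1+\OO(n^{-1})\bigr).
\]
Also $\sum_{jk\notin H}\abar_j\bbar_k=\OO(1)$ by~\eqref{abar}
and~\eqref{sums}. Hence~\eqref{modulus} gives
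\begin{equation}\label{FQ}
  \abs F\le\Gamma\exp\bigl(\OO(1)-(1+\OO(n^{-1}))\,Q\bigr).
\end{equation}
In particular, the points with $Q>n^{1+2\eps}$ contribute at most
$e^{-n}$ to the integral of~$\abs F$.

Call a point \emph{centred} if $\sum_kw'_ke^{i\phi_k}$ is zero or has
argument in $[-\pi/n^2,\pi/n^2]$. Every point is moved to a centred one
by one of the $n^2$ rotations through multiples of $2\pi/n^2$, and
rotations preserve $F$, $Q$ and~$\R$. At the cost of a factor $n^2$, we
may therefore consider only centred points with $Q\le n^{1+2\eps}$. At
such points we will bound $\abs F$ by a product of functions of one
variable.

Since $w_j=\sigma+(1-2p)\abar_j-\sigma\abar_j^2$, the sum $W=\sum_jw_j$
is $\sigma m+\OO(1)$. Likewise $W'=\sum_kw'_k=\sigma n+\OO(1)$. Put
\[
  S=\sum_jw_j(1-\cos\theta_j),\qquad S'=\sum_kw'_k(1-\cos\phi_k).
\]
Let $Q^*$ be defined like $Q$, but with the sum taken over all pairs
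$jk$, so that $Q^*=Q+O(X)=\OO(n)$. At a centred point, $S'\le W'$ and
$\sum_kw'_k\sin\phi_k=\OO(n^{-1})$. The addition formula for the cosine
now yields
\[
  Q^*=WW'-(W-S)(W'-S')+\OO(1)=WS'+(W'-S')S+\OO(1).
\]
Both $WS'$ and $(W'-S')S$ are nonnegative, so both are $\OO(n)$. This
gives first $S'=\OO(1)$ and then $S=\OO(1)$. Thus
$Q^*=\sigma nS+\sigma mS'+\OO(1)$.

To return from $Q^*$ to $Q$, we use $w_jw'_k\le\frac12$ and
$1-\cos(\theta+\phi)\le2(1-\cos\theta)+2(1-\cos\phi)$ on the edges
of~$H$. These show that
\[
  Q^*-Q\le\sum_jx_j(1-\cos\theta_j)+\sum_ky_k(1-\cos\phi_k).
\]
With $\mu_j=np_jq_j-x_j$ and $\mu'_k=mp'_kq'_k-y_k$, the
bound~\eqref{FQ} therefore implies
\[
  \abs F\le e^{\OO(1)}\prod_j\frac{e^{-\mu_j(1-\cos\theta_j)}}{c_j}
    \prod_k\frac{e^{-\mu'_k(1-\cos\phi_k)}}{c'_k}.
\]
By~\eqref{laplace}, the factors on the right have integrals
$1+\OO((1+x_j)/n)$ and $1+\OO((1+y_k)/n)$ over $[-\pi,\pi]$. The product
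of any subset of these integrals is $e^{\OO(1)}$.

A point of $[-\pi,\pi]^{m+n}$ outside $\R$ has some coordinate of
absolute value greater than~$\rho/2$. Summing over the $m+n$ choices of
that coordinate and using the second part of~\eqref{laplace}, we
conclude that
\[
  \int_{\T\setminus\R}\abs F\le e^{-n}+n^2(m+n)\,e^{\OO(1)-\omega}.
\]
Both this $\OO(1)$ term and $E$ are $O(n^{c\eps})$ for an absolute
constant $c$ that does not depend on~$K$. Since $\omega=n^{K\eps}$, any
$K>\max\{c,2\}$ will do.
\end{proof}

Lemmas~\ref{inside} and~\ref{outside} together give~\eqref{goal}, and the
proof of Theorem~\ref{main} is complete.

\begin{thebibliography}{99}

\bibitem{BH} A.~Barvinok and J.\,A.~Hartigan,
The number of graphs and a random graph with a given degree sequence,
\textit{Random Structures Algorithms}, \textbf{42} (2013) 301--348.

\bibitem{Bender} E.\,A.~Bender,
The asymptotic number of non-negative integer matrices with given row
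and column sums, \textit{Discrete Math.}, \textbf{10} (1974) 217--223.

\bibitem{CGM} E.\,R.~Canfield, C.~Greenhill and B.\,D.~McKay,
Asymptotic enumeration of dense 0-1 matrices with specified line sums,
\textit{J. Combin. Theory Ser.~A}, \textbf{115} (2008) 32--66.

\bibitem{CM} E.\,R.~Canfield and B.\,D.~McKay,
Asymptotic enumeration of dense 0-1 matrices with equal row sums and
equal column sums, \textit{Electron. J. Combin.}, \textbf{12} (2005) \#R29.

\bibitem{FP} L.\,D.~Faddeev and V.\,N.~Popov,
Feynman diagrams for the Yang--Mills field,
\textit{Phys. Lett.~B}, \textbf{25} (1967) 29--30.

\bibitem{GHIM} C.~Greenhill, M.~Hasheminezhad, I.~Iliffe and B.\,D.~McKay,
Asymptotic enumeration of constrained bipartite, directed and oriented
graphs by degree sequence, preprint (2026), arXiv:2601.04822.

\bibitem{GM} C.~Greenhill and B.\,D.~McKay,
Random dense bipartite graphs and directed graphs with specified degrees,
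\textit{Random Structures Algorithms}, \textbf{35} (2009) 222--249;
expanded version at arXiv:math/0701600.

\bibitem{Hoeffding} W.~Hoeffding,
Probability inequalities for sums of bounded random variables,
\textit{J. Amer. Statist. Assoc.}, \textbf{58} (1963) 13--30.

\bibitem{IM} M.~Isaev and B.\,D.~McKay,
Complex martingales and asymptotic enumeration,
\textit{Random Structures Algorithms}, \textbf{52} (2018) 617--661.

\bibitem{IMcum} M.~Isaev and B.\,D.~McKay,
Asymptotic enumeration of graph factors by cumulant expansion,
preprint (2025), arXiv:2508.18731.

\bibitem{LW} A.~Liebenau and N.~Wormald,
Asymptotic enumeration of digraphs and bipartite graphs by degree
sequence, \textit{Random Structures Algorithms}, \textbf{62} (2023) 259--286.

\bibitem{Silver} B.\,D.~McKay,
Asymptotics for 0-1 matrices with prescribed line sums,
\textit{in} Enumeration and Design (Academic Press, 1984) 225--238.

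\bibitem{RT} B.\,D.~McKay,
The asymptotic numbers of regular tournaments, eulerian digraphs and
eulerian oriented graphs, \textit{Combinatorica}, \textbf{10} (1990) 367--377.

\bibitem{MW} B.\,D.~McKay and N.\,C.~Wormald,
Asymptotic enumeration by degree sequence of graphs of high degree,
\textit{European J. Combin.}, \textbf{11} (1990) 565--580.

\end{thebibliography}
\end{document}
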